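# Offsprings of a Point Vortex Without Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-similar splitting of a point vortex in three is known to lower the interaction energy. Splittings in an arbitrary number $N$ of vortices are analysed here. Four vortices are enough for the process to conserve energy or to create it, and the largest energy that can be created is shown to grow as $\sqrt N$, up to logarithmic factors. Every splitting can take place inside any vortex configuration, so that conservation of energy does not restore the uniqueness of the dynamics. The distribution of strengths left by successive splittings is then computed.

## 1 Introduction

In two-dimensional turbulence the number of coherent vortices changes with time. Point vortex models usually account for this through a merging rule added by hand [1], while their statistical mechanics is built at fixed number of vortices and fixed energy [2]. The Hamiltonian dynamics has however its own way of changing the population: several vortices can collapse to a point in finite time [3,4], and by time reversal one vortex can split.

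Leoncini, Barrat, Josserand and Villain-Guillot [5] used the reversed three-vortex collapse to generate the "offsprings" of a vortex. They showed that this splitting is always dissipative, studied the strengths obtained by iterating it, and suggested looking for conservative rules. Grotto and Pappalettera [6] later proved that a vortex can split in three inside any configuration, for a particular triangle selected by a spectral condition. They obtained non-unique weak solutions of the Euler equation in the sense of Schochet [7]. Since these solutions lose energy, they asked whether uniqueness holds when the energy is required to be constant. More recently, the sign of the three-vortex energy has been related to inverse transfer in viscous flows [8], and the trajectories that follow a splitting have been studied numerically [9]. Explicit collapses of more vortices are known, on a parallelogram [3] and on concentric polygons [10,11]. The energy of the parallelogram is written down in [12].

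In this paper we consider the energy balance of all self-similar splittings. Dissipation turns out to be special to three vortices: the parallelogram family contains a conservative member, and others that create energy. We prove that every splitting, whatever its size and its stability, can be inserted in any configuration with the same energy jump. This answers the question of [6] in the negative and provides the conservative process sought in [5].

Our main result concerns the amount of energy that can be created. If a vortex of strength $\Gamma$ splits in $N$ vortices of strengths $k_j$, the energy jump satisfies

$$\Delta H\le C(\ln N)^8\,|\Gamma|\sum_{j=1}^N|k_j|, \tag{1}$$

where $C$ is an absolute constant. Nothing is assumed on the positions or on the strengths. If $E_N$ denotes the supremum of $\Delta H/\Gamma^2$ over all splittings in at most $N$ vortices, we obtain

$$\Big(\frac{3\sqrt3}{64\pi}-o(1)\Big)\sqrt N\;\le\;E_N\;\le\;C\sqrt N\,(\ln N)^8 . \tag{2}$$

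We are not aware of an earlier general upper bound, even at fixed $N$.

Section 2 fixes the equations. In Section 3 we define the splittings, exhibit the conservative and energy-gaining ones, insert them among other vortices and prove (1). Section 4 deals with successive splittings.

## 2 Basic equations

Vortices of non-zero strengths $k_j$ at distinct positions $Z_j\in\mathbb C$ move according to

$$\frac{d\bar Z_j}{dt}=\frac1{2\pi\mathrm i}\sum_{l\ne j}\frac{k_l}{Z_j-Z_l},\qquad H=-\frac1{2\pi}\sum_{j<l}k_jk_l\ln|Z_j-Z_l| . \tag{3}$$

As in [5,6], "energy" means the interaction energy $H$. It is conserved as long as the vortices remain distinct.

The vorticity $\Omega_t=\sum_jk_j\delta_{Z_j(t)}$ is a weak solution of the Euler equation in the sense of [6,7] when, for every smooth compactly supported $f$,

$$\int f\,d\Omega_t-\int f\,d\Omega_0=\int_0^t\!ds\iint_{x\ne y}\frac{(\nabla f(x)-\nabla f(y))\cdot(x-y)^\perp}{4\pi|x-y|^2}\,d\Omega_s(x)\,d\Omega_s(y). \tag{4}$$

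Between two regular times, this identity follows from (3) by symmetrising the double sum. Since the kernel is bounded, it remains true across an instant at which several vortices emerge continuously from one, provided their strengths add up to that of the parent.

## 3 Splitting of a point vortex

### 3.1 Splitting rules

We call *splitting* a family of $N\ge2$ distinct points $z_j$ and non-zero strengths $k_j$ such that

$$\sum_{l\ne j}\frac{k_l}{z_j-z_l}=\lambda\bar z_j\quad(j=1,\dots,N),\qquad \operatorname{Im}\lambda>0 . \tag{5}$$

After a dilation we may take $\operatorname{Im}\lambda=\pi$. Then $Z_j=t^pz_j$, with $p=\mathrm i\bar\lambda/2\pi$ and $\operatorname{Re}p=1/2$, solves (3) for $t>0$. It emerges from one vortex of strength $\Gamma=\sum k_j$.

Multiplying (5) by $k_j$ and summing gives $\sum k_j\bar z_j=0$. Multiplying by $k_jz_j$ gives $\sum_{j<l}k_jk_l=\lambda\sum k_j|z_j|^2$, and both sides vanish because $\lambda$ is not real. Hence

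$$\sum k_jz_j=0,\qquad \sum k_j|z_j|^2=0,\qquad \sum k_j^2=\Gamma^2 . \tag{6}$$

In particular $\Gamma\neq0$ and $N\ge3$. The energy is invariant under dilations, and its jump is

$$\Delta H=\frac h{2\pi},\qquad h=-\sum_{j<l}k_jk_l\ln|z_j-z_l| .$$

Any splitting can be adapted to a parent of any strength: one multiplies the $k_j$ by a common factor and, if this factor is negative, takes the mirror image. The ratio $\Delta H/\Gamma^2$ is unchanged. For $N=3$ it is always negative [5].

### 3.2 Is the splitting always dissipative?

We use the known configurations of two concentric polygons [3,10,11], which we rederive. Let $n\ge2$, $s>0$, $0<\varphi<\pi$, $\rho=e^{-s}$ and $u=\rho^ne^{\mathrm i\varphi}$. Put a strength $1$ at each root of $z^n=u$, a strength $-\rho^2$ at each root of $z^n=1$, and a strength $c$ at the origin, this last vortex being omitted if $c=0$.

The central vortex satisfies (5) by symmetry. On the two polygons, (5) multiplied by $z_j$ reads

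$$c+\frac{n-1}2+\frac{n\rho^2u}{1-u}=\lambda\rho^2,\qquad c-\frac{n-1}2\rho^2+\frac n{1-u}=\lambda .$$

These equations are compatible exactly when

$$c=\frac{2n\rho^2-(n-1)(1+\rho^4)}{2(1-\rho^2)} .$$

Then $\operatorname{Im}\lambda=n\operatorname{Im}u/|1-u|^2>0$, so we have a splitting. The product of the mutual distances in a unit regular $n$-gon is $n^{n/2}$, and therefore

$$h=-\frac n2(1+\rho^4)\ln n+n\rho^2\ln|1-u|+ns\Big(c+\frac{n-1}2\Big),\qquad \Gamma=\rho\,\frac{(n+1)\cosh2s-n}{2\sinh s}.$$

Inserting the value of $c$, we arrive at

$$\frac{\Delta H}{\Gamma^2}=\frac{n\sinh^2s}{\pi}\;\frac{\ln(2\cosh ns-2\cos\varphi)+s\coth s-2\cosh(2s)\ln n}{[(n+1)\cosh2s-n]^2}. \tag{7}$$

Take first $n=2$ and $\cosh2s=2$, so that $c=0$. The four vortices form a parallelogram, with strengths $\Gamma(1\pm\sqrt3)/4$, each taken twice. In agreement with the expression of [12], Eq. (7) becomes

$$\frac{\Delta H}{\Gamma^2}=\frac1{16\pi}\ln\frac{2-\cos\varphi}{a},\qquad a=8\,(2+\sqrt3)^{-\sqrt3/2}. \tag{8}$$

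We have $(2+\sqrt3)^3>51>(8/3)^4$ and $3/4<\sqrt3/2<1$, hence $1<a<3$. There is thus a unique $\varphi_0\in(0,\pi)$ with $\cos\varphi_0=2-a$. *The splitting in four is dissipative for $\varphi<\varphi_0$, conservative for $\varphi=\varphi_0$, and creates energy for $\varphi>\varphi_0$.* By Section 3.1, four is the smallest number for which the last two cases occur.

Now let $n\to\infty$ with $s^2=3/(2n)$ and $\varphi=\pi/2$. In (7), $n\sinh^2s\to3/2$, the denominator tends to $16$, and the numerator of the second fraction is $ns+O(\ln n)$. Hence

$$\frac{\Delta H}{\Gamma^2}\sim\frac3{32\pi}\sqrt{\frac{3n}2}.$$

With $n=\lfloor(N-1)/2\rfloor$ this is the lower bound in (2). At fixed $n$, the expression (7) is continuous in $s$ and has a negative limit as $s\to\infty$. Every non-negative number is therefore the energy jump of some splitting of a unit vortex.

### 3.3 Can it take place among other vortices?

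Consider a vortex of strength $\Gamma$ at the origin, other vortices at distinct non-zero positions $y^0_l$, and any splitting of the first one, normalised by $\operatorname{Im}\lambda=\pi$. We look for a solution of (3) in which the offsprings are at $t^p\xi_j$ and the other vortices at $y_l$.

Let $V_j(\xi)$ be the velocity of vortex $j$ in the isolated configuration $\xi$, and let $\tau=\ln t$. Since $V(t^p\xi)=t^{-\bar p}V(\xi)$ and $p+\bar p=1$, the equations become

$$\frac{d\xi_j}{d\tau}=V_j(\xi)-p\,\xi_j+t^{\bar p}U_j,\qquad \frac{dy_l}{d\tau}=t\,W_l .$$

Here $U_j$ is the velocity induced on offspring $j$ by the other vortices, and $W_l$ is the velocity of vortex $l$. Both are smooth functions of $(t^p\xi,y)$ near $(0,y^0)$. Moreover $V(z)=pz$ by (5). The real vector $X=(\xi-z,\,y-y^0)$ thus obeys

$$\frac{dX}{d\tau}=AX+F(\tau,X),\qquad |F|\le C(|X|^2+e^{\tau/2}),\quad |D_XF|\le C(|X|+e^{\tau/2}),$$

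for small $X$ and $\tau$ sufficiently negative, with a constant matrix $A$.

We apply the classical Lyapunov–Perron method [13]. Choose $\gamma\in(0,1/2)$ different from the real parts of all eigenvalues of $A$. Let $P_-$ and $P_+$ be the spectral projections on the eigenvalues whose real part is below and above $\gamma$. For $\tau\le\tau_0$ consider

$$X(\tau)=\int_{-\infty}^\tau e^{(\tau-\sigma)A}P_-F(\sigma,X(\sigma))\,d\sigma-\int_\tau^{\tau_0}e^{(\tau-\sigma)A}P_+F(\sigma,X(\sigma))\,d\sigma .$$

For some $\kappa>0$, both kernels are bounded by $Ce^{\gamma(\tau-\sigma)-\kappa|\tau-\sigma|}$ on their ranges of integration. In the norm $\sup_{\tau\le\tau_0}e^{-\gamma\tau}|X(\tau)|$, the right-hand side therefore maps the unit ball into the ball of radius $C(e^{\gamma\tau_0}+e^{(1/2-\gamma)\tau_0})$, with Lipschitz constant at most $Ce^{\gamma\tau_0}$. For $\tau_0$ negative enough it is a contraction. Its fixed point gives a solution of (3) on $0<t\le e^{\tau_0}$ with

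$$\xi_j=z_j+O(t^\gamma),\qquad y_l=y_l^0+O(t^\gamma).$$

The energy of this solution is constant for $t>0$, so we may compute it as $t\to0$. By scale invariance the offsprings contribute the energy of the configuration $\xi(t)$, which tends to $h/2\pi$. The remaining terms tend to the energy before the splitting. *Every splitting can thus occur in every configuration, and the jump is exactly the $\Delta H$ of the isolated splitting.* No condition on the spectrum of $A$ is needed.

In particular, take the conservative parallelogram. Its orientation is arbitrary, and the constants above do not depend on it. *Every finite configuration of point vortices is therefore the initial datum of infinitely many solutions of (4), on a common time interval, along which $H$ is constant.* By (6), the circulation, the linear and angular impulses and $\sum k_j^2$ are constant as well.

### 3.4 How much energy can be created?

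We now prove (1). A term-by-term estimate of $h$ is of no use, since the terms have both signs and (5) gives no direct control on the ratios of distances. We write instead $h$ as a renormalised kinetic energy, and use an algebraic equation satisfied by the velocity field.

Rescaling strengths and lengths, we take $\Gamma=1$ and $\lambda=e^{\mathrm i\alpha}$; the sign of $\sin\alpha$ will play no role. Set

$$S=\sum|k_j|,\qquad L=\ln N .$$

Then $\sum k_j^2=1$, $1\le S\le\sqrt N$ and $L>1$, and we must show that $h\lesssim SL^8$. The symbols $\lesssim$ and $O(\cdot)$ involve absolute constants only. Terms $o(1)$ vanish when an auxiliary radius $R$ tends to infinity, the configuration being fixed. Integrals written without a differential are taken with respect to area.

With $z=re^{\mathrm i\theta}$ and $\zeta_j=z-z_j$, define

$$w=\sum\frac{k_j}{\zeta_j},\quad T=\sum\frac{k_j^2}{\zeta_j^2},\quad \Theta=\sum\frac{k_j^2}{|\zeta_j|^2},\quad B=\sum k_j\frac{\bar\zeta_j}{\zeta_j},\quad g=\sum\frac{k_j\bar z_j}{\zeta_j}=\bar zw-B .$$

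We have $|T|\le\Theta$, $|w|^2\le N\Theta$, $|B|\le S$ and $\bar\partial B=w$. At infinity $B=\bar z/z+O(1/r)$, with a constant that here depends on the configuration. Expanding $w^2$ in partial fractions, as is customary for vortex equilibria [14], and using (5), we get

$$w^2=T+2\lambda g . \tag{9}$$

Equivalently,

$$v^2=G+T,\qquad v=w-\lambda\bar z,\qquad G=\lambda^2\bar z^2-2\lambda B . \tag{10}$$

Let $U$ be the union of the closed discs of radius $1/N$ centred on the vortices, so that $|U|\le\pi/N$. Let $q=S/(S+r^2)$. We shall use the following elementary bounds, which are uniform in $y\in\mathbb C$:

$$\int\frac q{|z-y|}\lesssim\sqrt S,\qquad \int_{|z-y|>N^{-2}}\frac{q+r^{-1/2}\mathbf 1_{r>1}}{|z-y|^2}\lesssim L,\qquad \int_U|w|\lesssim S|U|^{1/2}\lesssim1 . \tag{11}$$

**Step 1: a weighted bound on the velocity.** We claim that

$$\int_{\mathbb C\setminus U}\frac{|w|^2+\Theta}{S+r^2}+\int\frac{|g|}{S+r^2}\lesssim L^3 . \tag{12}$$

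Let $\eta\ge0$ be a smooth radial function of unit mass, supported in $r\le1/N$, with $\eta\lesssim N^2$. A tilde denotes convolution with $\eta$. By the mean value property, $\tilde w=w$ outside $U$, $\tilde v=\tilde w-\lambda\bar z$ and $\tilde G=\lambda^2\bar z^2-2\lambda\tilde B$. Consequently

$$\partial\tilde G=-2\lambda\,\partial\tilde B,\qquad \bar\partial\tilde G=-2\lambda\tilde v,\qquad |\tilde G|\le r^2+2S,\qquad \frac1{1+|\tilde G|}\le5q .$$

We first check that $D=(|\tilde v|^2-|\tilde G|)_+$ satisfies $\int qD\lesssim L$. Outside $U$, Eq. (10) gives

$$D\le\Theta+2|B-\tilde B|\lesssim\Theta+\frac1N\sum\frac{|k_j|}{|\zeta_j|},$$

and (11) applies. Inside $U$, let $\Theta'$ be the sum $\Theta$ with the terms $|\zeta_j|<N^{-2}$ removed, and let $b$ be the sum of $|k_j/\zeta_j|$ over the removed terms. Then $|v|\le|G|^{1/2}+\Theta'^{1/2}+b$, and by Jensen's inequality

$$|\tilde v|^2\le3\big(|G|*\eta+\Theta'*\eta+\tilde b^2\big).$$

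Integrated against $q$ over $U$, the first term is $\lesssim S|U|\lesssim1$. The second is $\lesssim\int q\Theta'\lesssim L$. The third is $\lesssim\|b\|_1^2\|\eta\|_2^2\lesssim1$. This proves the bound on $D$.

The key point is to compute the weighted area covered by the map $\tilde G$. By Stokes' formula,

$$\int_{r<R}\frac{|\partial\tilde G|^2-|\bar\partial\tilde G|^2}{1+|\tilde G|}=\oint_{r=R}\Big(|\tilde G|-\ln(1+|\tilde G|)\Big)\,d\arg\tilde G .$$

On a large circle $|\tilde G|=R^2-2\cos\alpha+o(1)$, and $\arg\tilde G$ decreases monotonically by $4\pi$. Hence

$$\int_{r<R}\frac{|\partial\tilde B|^2}{1+|\tilde G|}=\int_{r<R}\frac{|\tilde v|^2}{1+|\tilde G|}-\pi R^2+\pi\ln R^2+2\pi\cos\alpha+o(1).$$

The integrand on the right is at most $1-(1+2S+r^2)^{-1}+5qD$. The terms in $R^2$ and $\ln R$ cancel, and letting $R\to\infty$ we obtain

$$\int\frac{|\partial\tilde B|^2}{S+r^2}\lesssim L . \tag{13}$$

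It remains to pass from $\partial\tilde B$ to $\bar\partial\tilde B=\tilde w$. Let $m=(S+r^2)^{-\nu}$ with $\nu=1-1/(2L)$, and let $\|\cdot\|_m$ be the $L^2$ norm with weight $m$. For smooth compactly supported $F$ we have the Hardy-type inequality

$$\|\bar\partial F\|_m\le(1+4L)\|\partial F\|_m . \tag{14}$$

Indeed, by orthogonality it is enough to consider $F=f(r)e^{\mathrm in\theta}$, for which $2|\partial F|=|f'+nf/r|$ and $2|\bar\partial F|=|f'-nf/r|$. The case $n=0$ is trivial. For $n\ne0$ an integration by parts gives

$$\operatorname{Re}\int_0^\infty\Big(f'+\frac{nf}r\Big)\bar f\,m\,dr=\int_0^\infty\Big(n+\frac{\nu r^2}{S+r^2}\Big)|f|^2m\,\frac{dr}r .$$

The bracket on the right has a constant sign and a modulus at least $|n|(1-\nu)$. By the Cauchy–Schwarz inequality $\|nf/r\|_m\le2L\|f'+nf/r\|_m$, and (14) follows. By truncation, (14) extends to the bounded function $\tilde B$.

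For $r\le N^2$ we have $m\lesssim(S+r^2)^{-1}$, and we use (13). For $r>N^2$ we have $m\le N^{-1}r^{-1/2}$ and

$$|\partial\tilde B|^2\lesssim N\sum k_j^2\,(|\zeta_j|+1/N)^{-2},$$

and we use (11). Altogether $\|\partial\tilde B\|_m^2\lesssim L$, so that $\|\tilde w\|_m^2\lesssim L^3$.

Since $m\ge(S+r^2)^{-1}$, this bounds the term $|w|^2$ in (12). The term $\Theta$ is covered by (11). Finally, $2|g|\le|w|^2+\Theta$ outside $U$ by (9), and $|g|\le r|w|+S$ inside $U$, where (11) applies. This proves (12).

**Step 2: the field $B$ far from the origin.** Define

$$\beta=\bar\lambda\,\frac{z}{\bar z}\,B,\qquad r_0=8\sqrt{SL},\qquad r_1=N^4r_0 .$$

We claim that

$$\int_{r_0<r<r_1}\frac{|\beta|^2}{r^2}\lesssim SL^8,\qquad \int_{r>r_1}\frac{|\beta-\bar\lambda|}{r^2}\lesssim\frac LN . \tag{15}$$

Let $\chi$ be a smooth cut-off, equal to $0$ for $r\le\sqrt S$ and to $1$ for $r\ge2\sqrt S$, with $|\nabla\chi|\lesssim S^{-1/2}$. Set

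$$\mu=\bar\partial\Big(\frac{\chi B}{\bar z}\Big)=\frac{\chi g}{\bar z^2}+\frac B{\bar z}\,\bar\partial\chi .$$

We use $|B|\le r|w|+|g|$, the bounds (11) and (12), and the Cauchy–Schwarz inequality. They give

$$\int|\mu|\lesssim L^3+\frac1S\int_{r<2\sqrt S}\big(r|w|+|g|\big)\lesssim\sqrt S\,L^3 .$$

We also need a cruder moment bound. From $|g|\le N\Theta$ outside $U$, $|g|\le r|w|+S$ inside $U$, $|B|\le S$ and (11), we get

$$\int r^{1/2}|\mu|\lesssim NL .$$

Since $\chi B/\bar z\sim1/z$ at infinity, this function is the Cauchy transform of $\mu$, and $\int\mu=\pi$. For $r\ge2\sqrt S$ we thus have, integrating over $y$,

$$\beta(z)=\frac{\bar\lambda}\pi\int\frac{z\,\mu(y)}{z-y},\qquad \beta(z)-\bar\lambda=\frac{\bar\lambda}\pi\int\frac{y\,\mu(y)}{z-y}.$$

Let $\langle\cdot\rangle$ denote the mean in $z$ over an annulus $R<r<2R$ with $R\ge r_0$, and let $\sigma=2-1/L$. Uniformly in $y$,

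$$\big\langle|z/(z-y)|^\sigma\big\rangle\lesssim L,\qquad \big\langle|y/(z-y)|\big\rangle\lesssim\min(1,|y|/R)\le(|y|/R)^{1/2}.$$

Minkowski's inequality and $|\beta|^{2-\sigma}\le S^{1/L}\lesssim1$ then yield

$$\langle|\beta|^2\rangle\lesssim SL^7,\qquad \langle|\beta-\bar\lambda|\rangle\lesssim NL\,R^{-1/2}.$$

Summing over dyadic annuli, of which $O(L)$ lie between $r_0$ and $r_1$, gives (15).

**Step 3: an integral along a well-chosen ray.** Define

$$J=-\sum k_j|z_j|^2\ln|z_j|,\qquad \Lambda=\sum k_j^2\ln(1+|z_j|)\ge0,$$

where a vortex at the origin contributes zero. We claim that

$$J=\tfrac12\Lambda\cos\alpha+O(SL^8). \tag{16}$$

By (6) we have $zg=\sum k_j|z_j|^2/\zeta_j$. Using (6) once more at infinity,

$$J=\operatorname{Re}\int_0^\infty zg\,dz \tag{17}$$

along any ray from the origin that does not cross a vortex. We are free to choose this ray.

Let $d_j\in[0,\pi]$ be the angle between the ray and $z_j$, with $d_j=\pi$ if $z_j=0$. On the ray $|\zeta_j|\ge d_j(r+|z_j|)/\pi$. The directions for which all $d_j\ge1/N$ form a set of measure at least $2\pi-2$, on which $\int d\theta/d_j\le2\ln(\pi N)$.

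A non-negative function of $\theta$ exceeds twice its integral on a set of measure at most $1/2$. Applying this to five functions, we find one of these directions for which

$$M:=\pi\sum\frac{|k_j|}{d_j}\le4\pi S\ln(\pi N)\le\frac{r_0^2}2,\qquad \sum\frac{k_j^2}{d_j}\lesssim L,$$

and for which, by (12) and (15),

$$\int_0^{r_0}|g|\,r\,dr\lesssim SL^4,\qquad \int_{r_0}^{r_1}|\beta|^2\frac{dr}r\lesssim SL^8,\qquad \int_{r_1}^\infty|\beta-\bar\lambda|\frac{dr}r\lesssim\frac LN .$$

On this ray $r|w|\le M$ and $r^2\Theta\le M^2$. We cut (17) in three parts. The part $r<r_0$ is $O(SL^4)$.

For $r_0<r<r_1$ we have $|w|\le r/2$. Equation (9) can be written $w(2\lambda\bar z-w)=2\lambda B-T$, so that $r|w|\le2|\beta|+\Theta$. Distinguishing the cases $\Theta\ge r^2$ and $\Theta<r^2$, we deduce $|w|^2\lesssim\Theta+|\beta|^2/r^2$. By (9) the same bound holds for $|g|$. Moreover

$$\int_{r_0}^{r_1}\frac{r\,dr}{|\zeta_j|^2}\lesssim L+\frac1{d_j},$$

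the second term coming from $|z_j|/2<r<2|z_j|$. This part of (17) is therefore $O(SL^8)$.

For $r>r_1$ we write $zg\,dz=\frac12\bar\lambda(z^2w^2-z^2T)\,dr/r$. By (9),

$$zw=\lambda\beta+\frac{z\,(w^2-T)}{2\lambda\bar z},$$

whence $|z^2w^2-1|\le(M+1)\big(|\beta-\bar\lambda|+M^2/r^2\big)$. It follows that

$$\int_{r_1}^Rz^2w^2\,\frac{dr}r=\ln R+O(L).$$

A primitive of $z/\zeta_j^2$ is $\ln\zeta_j-z_j/\zeta_j$. At $r=r_1$ we have $|z_j/\zeta_j|\le\pi/d_j$ and $\ln|\zeta_j|=\ln(1+|z_j|)+O(L)$, and $\arg\zeta_j$ varies by at most $\pi$ along the ray. Hence

$$\int_{r_1}^Rz^2T\,\frac{dr}r=\ln R-\Lambda+O(L)+o(1).$$

The last part of (17) equals $\frac12\Lambda\cos\alpha+O(L)$, which proves (16).

**Step 4: the energy.** For $j\ne l$ we have $\int_{r<R}(\zeta_j\bar\zeta_l)^{-1}=2\pi\ln(R/|z_j-z_l|)+o(1)$. Since $\sum_{j\ne l}k_jk_l=0$,

$$4\pi h=\lim_{R\to\infty}\int_{r<R}\big(|w|^2-\Theta\big). \tag{18}$$

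Let $Q(X)=|X|-\operatorname{Re}X$. This function is subadditive and satisfies $0\le Q(X)\le2|X|$. Set

$$W=\bar\lambda\,\frac zr\,w,\qquad \hat T=\bar\lambda^2\,\frac z{\bar z}\,T .$$

Equation (10) reads $(W-r)^2=X$ with $X=r^2-2\beta+\hat T$, so that $Q(X)=2(\operatorname{Im}W)^2$. Writing $|w|^2=\operatorname{Re}W^2+2(\operatorname{Im}W)^2$ and using (9), we obtain

$$|w|^2=2\operatorname{Re}\Big(\bar\lambda\,\frac z{\bar z}\,g\Big)+\operatorname{Re}\hat T+Q(X).$$

Let $\ell_j=(1+|z_j|)^{-1}$. Split $\hat T=\hat T_1+\hat T_2$ and $\Theta=\Theta_1+\Theta_2$, the index $1$ collecting the terms with $|\zeta_j|\le\ell_j$. Put $X_2=X-\hat T_1$. By subadditivity,

$$\operatorname{Re}\hat T_1+Q(X)\le|\hat T_1|+Q(X_2)\le\Theta_1+Q(X_2).$$

The singularities have now disappeared, and we are left with

$$|w|^2-\Theta\le2\operatorname{Re}\Big(\bar\lambda\,\frac z{\bar z}\,g\Big)+\big(\operatorname{Re}\hat T_2-\Theta_2\big)+Q(X_2). \tag{19}$$

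We integrate the three terms over $r<R$.

*First term.* The angular mean of $z^2g$ is $\sum_{|z_j|<r}k_j|z_j|^2$. For large $R$, the integral is therefore $4\pi J\cos\alpha$.

*Second term.* We have $\int_{r<R}\Theta_2=2\pi(\ln R+\Lambda)+o(1)$ and

$$\int_{r<R,\ |\zeta_j|>\ell_j}\frac z{\bar z}\,\frac1{\zeta_j^2}=2\pi\ln\frac R{1+|z_j|}+O(1).$$

This is clear if $|z_j|\le1$. Otherwise, on $\ell_j<|\zeta_j|<|z_j|/2$ the factor $z/\bar z$ is constant up to $O(|\zeta_j/z_j|)$, while $\zeta_j^{-2}$ has zero angular mean about $z_j$; this region contributes $O(1)$. So does the rest of the disc $r<2|z_j|$. Outside this disc the integrand is $r^{-2}+O(|z_j|r^{-3})$. Summing over $j$,

$$\int_{r<R}\big(\operatorname{Re}\hat T_2-\Theta_2\big)=-4\pi\sin^2\!\alpha\,\ln R-4\pi\Lambda\cos^2\!\alpha+O(1). \tag{20}$$

*Third term.* Consider first $r<r_0$. Outside $U$,

$$Q(X_2)\le Q(X)+2|\hat T_1|\le2|w|^2+2\Theta .$$

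Inside $U$ we have $Q(X_2)\le4S+2|\hat T_2|\lesssim r_0^2$. By (12), the disc $r<r_0$ contributes $O(SL^4)$.

For $r>r_0$ we use the fact that the gradient of $Q$ at $r^2+Y$ has modulus at most $2|Y|/r^2$. Thus

$$Q(r^2+Y)\le Q(r^2+Y_0)+\frac2{r^2}\big(|Y_0|+|Y-Y_0|\big)|Y-Y_0| . \tag{21}$$

We also have

$$\int_{r>1}\frac{|\hat T_2|+|\hat T_2|^2}{r^2}\lesssim1 . \tag{22}$$

By convexity it suffices to check (22) with $\hat T_2$ replaced by one function $|\zeta_j|^{-2}\mathbf 1_{|\zeta_j|>\ell_j}$. This function is $\lesssim r^{-2}$, except on $|\zeta_j|<|z_j|/2$ when $|z_j|>2$. That disc contributes $\lesssim|z_j|^{-2}\big(\ln(|z_j|/\ell_j)+\ell_j^{-2}\big)\lesssim1$.

We apply (21) with $Y=-2\beta+\hat T_2$, taking $Y_0=0$ for $r_0<r<r_1$ and $Y_0=-2\bar\lambda$ for $r>r_1$. In the latter region

$$Q(r^2-2\bar\lambda)=\frac{2\sin^2\alpha}{r^2}+O(r^{-4}),\qquad |\beta-\bar\lambda|^2\le2S|\beta-\bar\lambda| .$$

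With (15) and (22), this gives

$$\int_{r<R}Q(X_2)\le4\pi\sin^2\!\alpha\,\ln R+O(SL^8). \tag{23}$$

The terms in $\ln R$ cancel between (20) and (23). Collecting (16), (18) and (19), we find

$$h\le J\cos\alpha-\Lambda\cos^2\!\alpha+O(SL^8)=-\tfrac12\Lambda\cos^2\!\alpha+O(SL^8).$$

The quantity $\Lambda$, on which we have no control, comes with the favourable sign. Hence $h\lesssim SL^8$, which is (1). Since $\sum|k_j|\le\sqrt N\,|\Gamma|$, the upper bound in (2) follows. *Up to logarithms, no splitting creates more energy than the two concentric polygons.*

## 4 Vorticity distributions

We return to the process of [5]. Starting from a unit vortex, at each step one vortex is picked uniformly and split in $b$ vortices, the splitting being drawn independently from a fixed law. After $n$ steps there are $N_n=1+(b-1)n$ vortices.

By Section 3.3, each splitting is followed by a time interval free of singularities, inside which the next one can be placed. Every finite lineage is thus carried by an exact solution of (4). With the parallelogram at $\varphi=\varphi_0$, the energy of this solution is zero at all times.

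For a general rule, $\sum k_j^2=1$ at each step, so that the mean square strength of the picked vortex is $1/N_n$. Let $\varepsilon$ be the mean of $\Delta H/\Gamma^2$, assumed finite. The mean energy after $n$ steps is then

$$\varepsilon\sum_{j=0}^{n-1}\frac1{N_j}=\frac{\varepsilon}{b-1}\ln n+O(1).$$

This accounts for the logarithmic decay observed in [5]. By (8), it can be turned into a logarithmic growth with $b=4$.

The law of the strengths follows from the usual product formula for random trees (see for instance [15]). Let $\xi$ be the logarithm of $|k_j/\Gamma|$ for a uniformly chosen offspring of one splitting. Assume that $\mathbb E\xi^2<\infty$, and let $\Phi(t)=\mathbb Ee^{\mathrm it\xi}$. In conditional mean, step $n+1$ multiplies $\sum_j|k_j|^{\mathrm it}$ by $1+(b\Phi-1)/N_n$. For a vortex picked uniformly after $n$ steps, we therefore have

$$\mathbb E\,|k|^{\mathrm it}=\prod_{j=1}^n\Big(1+\frac{b\,(\Phi(t)-1)}{N_j}\Big).$$

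For small $t$, the logarithm of this product is

$$(\Phi-1)\Big(\frac b{b-1}\ln n+O(1)\Big)+O(|\Phi-1|^2).$$

Taking $t$ of order $(\ln n)^{-1/2}$ shows that $\ln|k|$ is asymptotically Gaussian, with mean $\frac b{b-1}\mathbb E\xi\,\ln n$ and variance $\frac b{b-1}\mathbb E\xi^2\ln n$.

For the rule of [5], $\xi=\ln|1-2\sin\theta|-\ln3$ with $\theta$ uniform. The expansion

$$\ln|1-2\cos\theta|=-2\sum_{j\ge1}\frac{\cos(j\pi/3)\cos j\theta}{j}$$

gives $\mathbb E\xi=-\ln3$ and $\mathbb E\xi^2=\ln^23+\pi^2/9$. For the conservative rule, $\xi$ takes the two values $\ln\big((\sqrt3\pm1)/4\big)$ with equal probabilities. The mean and the variance of the limiting Gaussian are then

$$-2\ln2\,\ln n\qquad\text{and}\qquad\Big(3\ln^22+\tfrac13\ln^2(2+\sqrt3)\Big)\ln n .$$

## 5 Conclusion

The dissipation found in [5] is a property of three vortices only. With four, a vortex can split without any change of energy, inside any configuration and as an exact weak solution of the Euler equation. Conservation of energy therefore does not select a unique evolution, and a population of vortices can grow while remaining on one energy level, as a microcanonical description with a variable number of vortices would require. With $N$ offsprings, the largest energy that a unit vortex can create in one splitting is $N^{1/2+o(1)}$.

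Some questions remain open. The factor $(\ln N)^8$ is a product of the method, and we do not know whether $E_N/\sqrt N$ is bounded. The upper bound covers self-similar splittings and the motions asymptotic to them, and says nothing about other singularities. Finally, we have not examined which of these splittings survive the regularisation of the vortex cores by viscosity.
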